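\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\bs}{\setminus}
\newcommand{\tar}{\leftrightarrow}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\TAR}{\mathrm{TAR}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Colorable Set Reconfiguration in Cographs,\\ Permutation Graphs and Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A vertex set is \emph{$c$-colorable} if it is a union of $c$ independent sets. We consider the problem of deciding whether one $c$-colorable set can be turned into another by single additions and removals, such that all intermediate sets are $c$-colorable and have at least $k$ vertices. For cographs on $n$ vertices we solve this problem in time $O(n^2)$, even if $c$ is part of the input. Previously such an algorithm was known only for $c=1$.

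We also show that for every fixed $c\ge 2$, the problem is NP-complete on permutation graphs and on comparability graphs, and PSPACE-complete on chordal graphs. The last result answers a question of Ito and Otachi. It shows in particular that feedback vertex set reconfiguration is PSPACE-complete on chordal graphs. All results hold for token jumping as well.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a reconfiguration problem, one is given two solutions of a combinatorial problem and asks whether a series of small changes leads from one to the other, through solutions only. When the solutions are vertex sets, their vertices are called \emph{tokens}. In the \emph{token addition and removal (TAR)} model, a step adds or removes one token, and at least $k$ tokens must be present at all times. In the \emph{token jumping (TJ)} model, a step moves one token to another vertex.

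For independent sets, the reachability problem is PSPACE-complete in both models~\cite{HD05,IDH11}, also on perfect graphs~\cite{KMM12}. It is NP-complete on bipartite graphs~\cite{LM19}, and easy on even-hole-free graphs, which include the chordal graphs~\cite{KMM12}. Bonsma~\cite{Bon} gave an $O(n^2)$ algorithm for cographs. For this class Bonamy and Bousquet~\cite{BB14} also showed how to test whether the solution graph is connected, and Belmonte et al.~\cite{BHLOO} extended the reachability result to bounded modular-width. See~\cite{AKKO,Ism} for results on permutation graphs.

Ito and Otachi~\cite{IO19} introduced the corresponding problem for \emph{$c$-colorable sets}, and studied it on classes of perfect graphs. The case $c=1$ is independent set reconfiguration. After taking complements, the case $c=2$ is the reconfiguration of odd cycle transversals, and on chordal graphs that of feedback vertex sets. They gave a linear time algorithm for interval graphs. For split graphs, they showed that the problem is polynomial for fixed $c$ and PSPACE-complete otherwise. For co-comparability graphs, they proved PSPACE-completeness for every fixed $c$. They left open the complexity on chordal graphs for fixed $c\ge 2$. Belmonte et al.~\cite{BKLMOS} proved hardness on chordal graphs for the token sliding model, but that model is hard there already for $c=1$, unlike TAR and TJ. We are not aware of any earlier result for $c\ge2$ on cographs or permutation graphs.

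\paragraph{New results and techniques}
Table~\ref{tab:results} lists our results. In particular, along the chain of cographs, permutation graphs and co-comparability graphs, the complexity rises from polynomial to NP-complete to PSPACE-complete.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Graph class & Complexity & Reference\\
\hline
cographs & $O(n^2)$, also if $c$ is in the input & Theorem~\ref{thm:alg}\\
permutation, comparability & NP-complete & Theorem~\ref{thm:perm}\\
co-comparability & PSPACE-complete & \cite{IO19}\\
interval, split & polynomial & \cite{IO19}\\
strongly chordal & polynomial & Proposition~\ref{propo:strong}\\
chordal & PSPACE-complete & Theorem~\ref{thm:chordal}\\
\hline
\end{tabular}
\caption{TAR- and TJ-Reachability for $c$-colorable sets, for fixed $c\ge 2$.}
\label{tab:results}
\end{table}

Our starting point is the \emph{cascading sequences} of Bonsma~\cite{Bon}. Different modules of a cograph influence each other through the token lower bound. An improvement in one module yields spare tokens, which may pay for an improvement in another module, and so on, until a fixed point is reached. With $c\ge 2$ colors, modules compete for colors as well as for tokens, and both sides of a complete join may be occupied at once. We show that a module that has a spare color for a single moment can be brought into a canonical optimal state. This lets us run the cascade with both resources, and we prove that its outcome is a canonical form for reachability. (For $c=1$, modules are similarly replaced by optimal solutions in~\cite{BHLOO}.)

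Cascades also drive our NP-hardness proof. We add one independent set with nested neighborhoods to a cograph, such that a choice has to be fixed before the cascade starts. The cascade then runs to completion only if this choice is a vertex cover. Membership in NP follows from an uncrossing argument. The proof for chordal graphs is a direct reduction from a problem of Wrochna~\cite{Wro18}, and does not use cascades.

Definitions are given in Section~\ref{sec:prelim}. The algorithm is outlined in Section~\ref{sec:outline} and developed in Sections~\ref{sec:modules}--\ref{sec:summary}. Section~\ref{sec:classes} contains the results on other graph classes. In Section~\ref{sec:diameter} we bound the length of reconfiguration sequences in comparability graphs, and Section~\ref{sec:discussion} lists open questions.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Token addition and removal}
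For $S\subseteq V(G)$, let $\omega(S)$ be the size of a largest clique in $G[S]$. All graphs in this paper are perfect, so $S$ is $c$-colorable if and only if $\omega(S)\le c$. This can be tested in polynomial time.

The vertices of the \emph{solution graph} $\TAR^c_k(G)$ are the $c$-colorable sets of size at least $k$, and two of them are adjacent if they differ in exactly one vertex. A walk in this graph is a \emph{TAR-sequence}. We write $A\tar B$ if there is one from $A$ to $B$; the values $c$ and $k$ will be clear from the context. \emph{TAR-Reachability} is the problem of deciding whether $A\tar B$.

A \emph{TJ-sequence} is a sequence of $c$-colorable sets of equal size, in which each set is obtained from the previous one by exchanging one vertex. This defines \emph{TJ-Reachability}. The two models are related as follows.

\begin{lem}[\cite{KMM12,IO19}]
\label{lem:TJ}
Let $A$ and $B$ be $c$-colorable sets of size $k+1$. There is a TJ-sequence from $A$ to $B$ if and only if $A\tar B$ in $\TAR^c_k(G)$.
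\end{lem}

A set of size at least $k+1$ is reachable from each of its subsets of size $k+1$. So hardness results for TAR-Reachability carry over to TJ-Reachability, provided that both input sets have more than $k$ vertices.

\paragraph{Cographs and cotrees}
A \emph{cotree} of $G$ is a rooted binary tree whose leaves are the vertices of $G$, and whose other nodes are \emph{union nodes} or \emph{join nodes}. Two vertices are adjacent in $G$ if and only if their lowest common ancestor is a join node. A \emph{cograph} is a graph that has a cotree. One can be found in linear time~\cite{CPS85}.

We denote the root by $r$, and the set of leaves below a node $u$ by $V_u$. Put $\omega_u(S)=\omega(S\cap V_u)$. If $u$ has children $v$ and $w$, then
\[
\omega_u(S)=\max\{\omega_v(S),\omega_w(S)\}\ \text{ for a union node,}\qquad
\omega_u(S)=\omega_v(S)+\omega_w(S)\ \text{ for a join node.}
\]

\paragraph{Other graph classes}
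A graph is a \emph{permutation graph} if there are two linear orders of its vertices such that the edges are exactly the pairs on which these orders disagree. It is a \emph{comparability graph} if its edges are the comparable pairs of a partial order. Cographs are permutation graphs, and permutation graphs are both comparability graphs and co-comparability graphs. A graph is \emph{chordal} if it has no induced cycle of length at least four.

\section{Example and Proof Outline}
\label{sec:outline}

\paragraph{Example}
Let $c=2$, and let $G$ be the disjoint union of the complete tripartite graphs $K_{1,2,2}$ and $K_{2,3,3}$. Let $A$ consist of parts of sizes $1$ and $2$ in the first component, and parts of sizes $2$ and $3$ in the second. So $|A|=8$, and adding any vertex creates a triangle. For $k=8$ no step is possible.

For $k=7$, we can empty the part of size $1$. The first component now has a spare color, which we use to fill its remaining part. This gives nine tokens, enough to empty the part of size $2$ in the second component. Filling the remaining part there gives ten tokens. The second improvement became affordable only through the first.

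\paragraph{Proof outline}
For each node $u$ and each number $j$ of colors, we fix a largest $j$-colorable set $O_u(j)\subseteq V_u$. A $c$-colorable set $S$ leaves a certain number $\capa_u(S)$ of colors to $V_u$. We call $u$ \emph{releasable} if one of these colors can be freed by removing tokens from $V_u$, without violating the lower bound. In that case, $S\cap V_u$ can be reconfigured to $O_u(\capa_u(S))$ (Section~\ref{sec:modules}). Repeating this leads to a \emph{terminal} set, in which every releasable node has this form already (Section~\ref{sec:cascade}). The following two theorems are proved in Section~\ref{sec:summary}.

\begin{thm}
\label{thm:unique}
Let $G$ be a cograph with a fixed cotree. Every component of $\TAR^c_k(G)$ contains exactly one terminal set. No set in the component is larger.
\end{thm}

\begin{thm}
\label{thm:alg}
Given a cograph on $n$ vertices, integers $c$ and $k$, and two $c$-colorable sets, TAR-Reachability and TJ-Reachability can be decided in time $O(n^2)$.
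\end{thm}

\section{Module Lemmas}
\label{sec:modules}

In Sections~\ref{sec:modules}--\ref{sec:summary}, we fix a cograph $G$ with a cotree, and the integers $c$ and $k$.

\begin{defi}
For a $c$-colorable set $S$, the \emph{capacity} $\capa_u(S)$ of a node $u$ is defined from the root down. Let $\capa_r(S)=c$. If $v$ is a child of $u$ with sibling $w$, then $\capa_v(S)=\capa_u(S)$ if $u$ is a union node, and $\capa_v(S)=\capa_u(S)-\omega_w(S)$ if $u$ is a join node.
\end{defi}

Note that $\capa_u(S)$ depends only on $S\bs V_u$, and does not increase when tokens are added.

\begin{propo}
\label{propo:cap}
Let $S$ be $c$-colorable and $X\subseteq V_u$. Then $(S\bs V_u)\cup X$ is $c$-colorable if and only if $\omega(X)\le\capa_u(S)$. In particular, $\omega_u(S)\le\capa_u(S)$.
\end{propo}

\begin{proof}
This is clear for the root. Suppose it holds for $u$, and let $v,w$ be the children of $u$. For $X\subseteq V_v$, apply the statement for $u$ to $X\cup(S\cap V_w)$. At a join node, this gives the condition $\omega(X)+\omega_w(S)\le\capa_u(S)$. At a union node it gives $\omega(X)\le\capa_u(S)$, because $\omega_w(S)\le\omega_u(S)\le\capa_u(S)$ holds anyway.
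\end{proof}

Next we recall the standard greedy coloring of a cograph. For every node $u$, we partition $V_u$ into a list of $\omega(V_u)$ independent sets of nonincreasing size, called the \emph{classes} of $u$. A leaf has one class. At a union node, the $i$-th class is the union of the $i$-th classes of the children, where a missing class counts as empty. At a join node, we merge the two lists by size, keeping the order within each list and breaking ties in a fixed way.

Let $O_u(j)$ be the union of the first $\min\{j,\omega(V_u)\}$ classes of $u$. These sets are nested: $\emptyset=O_u(0)\subseteq O_u(1)\subseteq\cdots$.

\begin{propo}
\label{propo:opt}
For every node $u$ and every $j\ge0$:
\begin{enumerate}
\item[(a)] $\omega(O_u(j))=\min\{j,\omega(V_u)\}$.
\item[(b)] Every $X\subseteq V_u$ with $\omega(X)\le j$ satisfies $|X|\le|O_u(j)|$.
\item[(c)] For every descendant $x$ of $u$, there is a $j'$ with $O_u(j)\cap V_x=O_x(j')$.
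\end{enumerate}
\end{propo}

\begin{proof}
We use induction over the cotree; leaves are trivial. At a union node with children $v,w$ we have $O_u(j)=O_v(j)\cup O_w(j)$, which gives all three statements.

At a join node, $O_u(j)=O_v(a)\cup O_w(b)$ for some $a\le\omega(V_v)$ and $b\le\omega(V_w)$ with $a+b=\min\{j,\omega(V_u)\}$. This gives (a) and (c). For (b), induction shows that $|X|\le|O_v(\omega_v(X))|+|O_w(\omega_w(X))|$. The right hand side is the total size of at most $j$ classes of $u$, so it is at most $|O_u(j)|$.
\end{proof}

The next lemma shows that one spare color is enough to reach the optimum without losing tokens.

\begin{lem}
\label{lem:spare}
Let $j\ge1$ and $X\subseteq V_u$ with $\omega(X)\le j-1$. Then $X$ can be transformed into $O_u(j-1)$ by single additions and removals inside $V_u$, such that every intermediate set $X'$ satisfies $\omega(X')\le j$ and $|X'|\ge|X|$.
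\end{lem}

\begin{proof}
We use induction over the cotree. If $u$ is a leaf, then $X\subseteq O_u(j-1)$. If $u$ is a union node, we apply the induction hypothesis to one child and then to the other.

Let $u$ be a join node with children $v$ and $w$. Put $a=\omega_v(X)$ and $b=\omega_w(X)$, so $a+b\le j-1$. By induction, we can transform $X\cap V_v$ into $O_v(a)$ using $a+1$ colors on $V_v$. After that, we can transform $X\cap V_w$ into $O_w(b)$ using $b+1$ colors on $V_w$. In both phases the clique number is at most $a+b+1\le j$, and the size is at least $|X|$.

The current set is now a union of at most $j-1$ classes of $u$. As long as it differs from $O_u(j-1)$, one of the first $j-1$ classes is missing. Add such a class, vertex by vertex. If $j$ classes are present after this, remove the last of them in the list, vertex by vertex. The removed class has position at least $j$, so it is not larger than the added class. Hence the size never drops below its value at the start of the round, and every intermediate set is covered by $j$ independent sets. After at most $j-1$ rounds we reach $O_u(j-1)$.
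\end{proof}

\section{Cascading Sequences}
\label{sec:cascade}

In this section, $S$ denotes a $c$-colorable set with $|S|\ge k$.

\subsection{Settling Nodes}

\begin{defi}
A node $u$ is \emph{releasable} in $S$ if there is a set $X\subseteq S\cap V_u$ with
\[
\omega(X)<\capa_u(S)\quad\text{and}\quad|S\bs V_u|+|X|\ge k.
\]
It is \emph{settled} in $S$ if $S\cap V_u=O_u(\capa_u(S))$. To \emph{settle} $u$ is to replace $S$ by
\[
S^u=(S\bs V_u)\cup O_u(\capa_u(S)).
\]
The set $S$ is \emph{terminal} if every releasable node is settled.
\end{defi}

\begin{lem}
\label{lem:settle}
\begin{enumerate}
\item[(a)] If $u$ is releasable in $S$, then $S\tar S^u$.
\item[(b)] Every descendant of a settled node is settled.
\item[(c)] The node $u$ is settled in $S^u$, and so is every node that is settled in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $j=\capa_u(S)$, and let $X$ be as in the definition. Remove tokens until $X$ remains on $V_u$, apply Lemma~\ref{lem:spare}, and add the missing vertices of $O_u(j)$. All sets have size at least $k$, and they are $c$-colorable by Proposition~\ref{propo:cap}.

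(b) Let $u$ be settled, let $x$ be a descendant of $u$, and let $j=\capa_x(S)$. The set $S^x$ is $c$-colorable and agrees with $S$ outside $V_u$. By Propositions~\ref{propo:cap} and~\ref{propo:opt}(b), it has at most $|S\cap V_u|$ tokens on $V_u$. So $|O_x(j)|\le|S\cap V_x|$. The reverse inequality holds because $\omega_x(S)\le j$. By Proposition~\ref{propo:opt}(c), $S\cap V_x=O_x(j')$ for some $j'$. Nested sets of equal size are equal, so $x$ is settled.

(c) We may assume that $u$ is not settled in $S$. By (b), no ancestor of $u$ is settled in $S$ either. Since $\capa_u(S^u)=\capa_u(S)$, the node $u$ is settled in $S^u$, and by (b) so are its descendants.

It remains to consider a node $x$ with $V_x\cap V_u=\emptyset$ that is settled in $S$. Proposition~\ref{propo:opt}(a) gives $\omega_u(S^u)\ge\omega_u(S)$. So $\omega_w(S^u)\ge\omega_w(S)$ for every node $w$ that is not a proper descendant of $u$. Only such nodes $w$ occur in the definition of $\capa_x$, and hence $\capa_x(S^u)\le\capa_x(S)$. It follows that
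\[
S^u\cap V_x=O_x(\capa_x(S))\supseteq O_x(\capa_x(S^u)).
\]
Since $\omega_x(S^u)\le\capa_x(S^u)$, Proposition~\ref{propo:opt}(b) shows that equality holds.
\end{proof}

\subsection{Frozen Nodes}

Let $S$ be terminal. A node is \emph{frozen} in $S$ if neither it nor any of its ancestors is releasable. A frozen node $u$ satisfies
\begin{equation}
\label{eq:tight}
\omega_u(S)=\capa_u(S),
\end{equation}
since otherwise $X=S\cap V_u$ would show that $u$ is releasable.

The \emph{front} of $S$ consists of the frozen leaves, and of the releasable nodes that have no releasable proper ancestor. The sets $V_u$, for $u$ in the front, partition $V(G)$. Every node of the front is settled: for releasable nodes this holds because $S$ is terminal, and for frozen leaves it follows from~\eqref{eq:tight}.

\begin{lem}
\label{lem:frozen}
Let $S$ be terminal and $S\tar S'$. Then:
\begin{enumerate}
\item[(a)] $\omega_u(S')=\omega_u(S)$ if $u$ is frozen in $S$, or is a child of a frozen join node.
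\item[(b)] $\capa_u(S')=\capa_u(S)$ if $u$ is frozen in $S$, or belongs to the front of $S$.
\item[(c)] $|S'|\le|S|$.
\end{enumerate}
\end{lem}

\begin{proof}
All proper ancestors of the nodes in (b) are frozen, so (a) implies (b). In turn, (b) implies (c), because every node $u$ of the front then satisfies $|S'\cap V_u|\le|O_u(\capa_u(S))|=|S\cap V_u|$.

We prove (a) by induction along a TAR-sequence. Suppose that $S'$ satisfies (a), and hence (b), and let $S''$ be the next set. We first show that $\omega_x(S'')=\omega_x(S)$ for every frozen node $x$.

If $S''$ is obtained by an addition, then~\eqref{eq:tight} gives
\[
\omega_x(S)=\omega_x(S')\le\omega_x(S'')\le\capa_x(S'')\le\capa_x(S')=\capa_x(S)=\omega_x(S).
\]

If $S''$ is obtained by a removal, then $\omega_x(S'')\le\omega_x(S')=\omega_x(S)$. Let $S^*$ be the union of the sets $O_u(\omega_u(S''))$, over all nodes $u$ of the front. Each such $u$ is settled in $S$ and satisfies $\omega_u(S'')\le\capa_u(S')=\capa_u(S)$, so $S^*\subseteq S$. By Proposition~\ref{propo:opt}, we have $|S^*|\ge|S''|\ge k$, and $\omega_u(S^*)=\omega_u(S'')$ for all $u$ in the front. The latter implies $\omega_x(S^*)=\omega_x(S'')$. If this value were smaller than $\omega_x(S)=\capa_x(S)$, then $X=S^*\cap V_x$ would show that $x$ is releasable in $S$. So $\omega_x(S'')=\omega_x(S)$.

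Finally, let $v$ and $w$ be the children of a frozen join node. In the step from $S'$ to $S''$, the values $\omega_v$ and $\omega_w$ cannot move in opposite directions, and their sum does not change. So neither of them changes.
\end{proof}

\subsection{Finding Releasable Nodes Efficiently}

\begin{lem}
\label{lem:compute}
Given $S$, all capacities and all releasable nodes can be computed in time $O(n)$.
\end{lem}

\begin{proof}
Let $\lambda_u$ be the least number of tokens whose removal decreases $\omega_u(S)$, with $\lambda_u=\infty$ if $S\cap V_u=\emptyset$. An occupied leaf has $\lambda_u=1$. At a join node, $\lambda_u$ is the minimum of the values of the two children. At a union node, it is the sum of $\lambda_v$ over the children $v$ with $\omega_v(S)=\omega_u(S)$.

So a bottom up pass gives all values $\omega_u(S)$ and $\lambda_u$, and a top down pass gives the capacities. A node $u$ is releasable if and only if $\omega_u(S)<\capa_u(S)$ or $\lambda_u\le|S|-k$.
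\end{proof}

\section{Algorithm Summary and Main Theorems}
\label{sec:summary}

The algorithm starts from a set $S$, with all nodes unmarked. While some unmarked node is releasable, it settles such a node and marks it. By Lemma~\ref{lem:settle}, the set stays in the same component of $\TAR^c_k(G)$, and marked nodes stay settled. So after at most $2n-1$ rounds, the algorithm ends with a terminal set.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The algorithm shows that every component contains a terminal set, and Lemma~\ref{lem:frozen}(c) shows that such a set has maximum size. Let $S$ and $S'$ be terminal sets with $S\tar S'$. We show that $S\cap V_u=S'\cap V_u$ for every node $u$ in the front of $S$.

If $u$ is a frozen leaf, this follows from Lemma~\ref{lem:frozen}(a). Otherwise $u$ is releasable in $S$, so the component contains a set $S''$ with $\omega_u(S'')<\capa_u(S)$. By Lemma~\ref{lem:frozen}(b), $\capa_u(S')=\capa_u(S)$.

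If $u$ were frozen in $S'$, then Lemma~\ref{lem:frozen}(a) and~\eqref{eq:tight}, both applied to $S'$, would give $\omega_u(S'')=\omega_u(S')=\capa_u(S')$, a contradiction. So $u$ or one of its ancestors is releasable in $S'$, and therefore settled. By Lemma~\ref{lem:settle}(b), $u$ is settled in $S'$. Hence $S'\cap V_u=O_u(\capa_u(S))=S\cap V_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Compute a cotree and the classes of all its nodes. This takes time $O(n)$ per node. Then run the algorithm above from both input sets. By Lemma~\ref{lem:compute}, each of the $O(n)$ rounds takes time $O(n)$. By Theorem~\ref{thm:unique}, the answer is YES if and only if the two resulting sets are equal. For TJ-Reachability, apply Lemma~\ref{lem:TJ}.
\end{proof}

\section{Graph Classes}
\label{sec:classes}

\subsection{Permutation Graphs}

In a cograph, settling a node never does harm, so the cascade involves no real choices. We now show that this fails for permutation graphs.

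\begin{thm}
\label{thm:perm}
For every fixed $c\ge2$, TAR-Reachability and TJ-Reachability for $c$-colorable sets are NP-complete on permutation graphs, and on comparability graphs.
\end{thm}

Membership in NP is shown in Section~\ref{sec:diameter}. For hardness we first take $c=2$, and reduce from Vertex Cover~\cite{Karp}. Let $\Gamma$ be a graph with vertices $1,\dots,\nu$ and edges $e_1,\dots,e_m$, where $m\ge1$. The question is whether $\Gamma$ has a vertex cover of size at most $b$, where $1\le b\le\nu$.

\paragraph{Construction}
The cascade will have \emph{stages} $t=0,\dots,m$. Their costs are $\beta_0=1$, and $\beta_t=2bt+3$ for $t\ge1$. Let $L=\sum_t\beta_t$. Put $e_0=\emptyset$, and let $[i\in e]$ be $1$ if $i\in e$ and $0$ otherwise. For every vertex $i$ of $\Gamma$, define the gains
\[
d_{it}=2+2[i\in e_{t+1}]-2[i\in e_t]\quad(0\le t<m),\qquad d_{im}=L.
\]
These are nonnegative, and
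\begin{equation}
\label{eq:gain}
\sum_{s<t}d_{is}=2t+2[i\in e_t]\qquad(1\le t\le m).
\end{equation}

For every $i$, the graph $G$ contains an \emph{item} $U_i$, which consists of the following independent sets, called \emph{blocks}:
\begin{itemize}
\item for every stage $t$, a block $Y_{it}$ of size $\beta_t$ and a block $H_{it}$ of size $\beta_t+d_{it}$, which are completely joined to each other;
\item a block $Q_i$ of size $W_i-2$, where $W_i=\sum_t|H_{it}|$, which is completely joined to the rest of $U_i$.
\end{itemize}
There are no other edges inside or between items. Note that $W_i\ge2L$. Let $W=\sum_iW_i$ and $N=\nu L$.

Order the vertices of the items block by block, as
\[
Y_{10},H_{10},\dots,Y_{1m},H_{1m},Q_1,\quad Y_{20},H_{20},\dots,Q_2,\quad\dots,\ Q_\nu .
\]
Let $y_1,\dots,y_N$ be the vertices of the blocks $Y_{it}$, in this order. We add one further independent set $R=Z\cup\{r_1,\dots,r_N\}$, with $|Z|=W$. The vertices of $Z$ are adjacent to all item vertices. The vertex $r_p$ is adjacent to $y_p$ and to all item vertices after $y_p$.

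The graph $G$ is a permutation graph. As the first order, take $Z$ followed by the order above, with each $r_p$ inserted immediately before $y_p$. As the second order, take
\[
Q_1,H_{10},Y_{10},\dots,H_{1m},Y_{1m},\quad Q_2,H_{20},Y_{20},\dots,\quad Z,r_1,\dots,r_N,
\]
where each block and the set $Z$ are ordered internally as in the first order.

Finally, let
\[
A=R\cup\bigcup_{i,t}H_{it},\qquad B=\bigcup_iQ_i\cup\bigcup_{i,t}H_{it},\qquad k=N+W-2b-1.
\]
Both $A$ and $B$ are unions of two independent sets. Both have more than $k$ vertices, since $|A|=N+2W$ and $|B|=2W-2\nu\ge N+W$.

\begin{lem}
\label{lem:yes}
If $\Gamma$ has a vertex cover of size at most $b$, then $A\tar B$.
\end{lem}

\begin{proof}
Let $C$ be a vertex cover of size exactly $b$. We use four phases.

First, for each $i\in C$ in turn, empty all blocks $H_{it}$ and then fill $Q_i$. The tokens outside $R$ remain independent, and the size stays at least $k$ because $|Z|\ge W_i$. Then empty $Z$, which leaves $k+1$ tokens. Let $J$ be the independent set of tokens that are now on items.

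Second, for $p=1,\dots,N$, remove $r_p$ and add $y_p$. The set $\{y_1,\dots,y_p,r_{p+1},\dots,r_N\}$ is independent, so together with $J$ it is $2$-colorable. We end with $k+1$ tokens again.

Third, for $t=0,\dots,m$ and each $i\in C$ in turn, empty $Y_{it}$ and fill $H_{it}$. The tokens outside $J$ remain independent, and no exchange decreases the size. Stage $0$ starts with $k+\beta_0$ tokens. By~\eqref{eq:gain}, stage $t\ge1$ starts with
\[
k+1+2bt+2|C\cap e_t|\ge k+\beta_t
\]
tokens. So the lower bound is respected, and after stage $m$ there are at least $k+L$ tokens.

Fourth, for each $i\notin C$ in turn, remove the $L$ tokens from the blocks $Y_{it}$ and fill $Q_i$. Since $|Q_i|\ge L$, the lower bound is respected again. The result is $B$.
\end{proof}

For the converse, we count tokens item by item. Let $S$ be a $2$-colorable set with $S\cap Z=\emptyset$. Let $p$ be the least index with $r_p\in S$, or $p=N+1$ if there is none. Call the vertices $y_1,\dots,y_{p-1}$ \emph{open}, and let $o_{it}$ be the number of open vertices in $Y_{it}$. Define the \emph{excess} of item $i$ as
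\[
x_i(S)=|S\cap U_i|-W_i-\sum_to_{it}.
\]
Since $|S\cap R|\le N-(p-1)=N-\sum_{i,t}o_{it}$, we have $|S|\le N+W+\sum_ix_i(S)$. Therefore
\begin{equation}
\label{eq:budget}
|S|\ge k\quad\text{implies}\quad\sum_ix_i(S)\ge-2b-1.
\end{equation}

\begin{propo}
\label{propo:excess}
If $S\cap Q_i=\emptyset$, then $x_i(S)\le0$. Otherwise,
\[
x_i(S)\le|S\cap Q_i|-W_i+\sum_{t:\,S\cap H_{it}\ne\emptyset}\bigl(|S\cap H_{it}|-\beta_t\bigr).
\]
In particular, if $|S\cap Q_i|=1$, then $x_i(S)\le1-L$.
\end{propo}

\begin{proof}
If a vertex of $Y_{it}$ is not open, then $r_p$ is adjacent to it, and also to all of $H_{it}$ and $Q_i$. We combine this with the fact that $S$ contains no triangle.

Suppose $S\cap Q_i=\emptyset$. If $S$ meets $H_{it}$, then all its tokens on $Y_{it}$ are open. If it does not, then it has at most $\beta_t\le|H_{it}|$ tokens on $Y_{it}\cup H_{it}$. In both cases it has at most $|H_{it}|+o_{it}$ tokens on $Y_{it}\cup H_{it}$. Summing over $t$ gives $x_i(S)\le0$.

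Suppose $S\cap Q_i\ne\emptyset$. Then all tokens on $Y_{it}$ are open, so there are at most $o_{it}$ of them. If $S$ meets $H_{it}$, then it has no token on $Y_{it}$, and all of $Y_{it}$ is open, so $o_{it}=\beta_t$. Summing over $t$ gives the stated bound. The last statement follows from $W_i=L+\sum_td_{it}$.
\end{proof}

\begin{lem}
\label{lem:no}
If $A\tar B$, then $\Gamma$ has a vertex cover of size at most $b$.
\end{lem}

\begin{proof}
Take a TAR-sequence from $A$ to $B$, and let $S_0$ be the successor of the last set that meets $Z$. From now on we consider only $S_0$ and later sets. The set $S_0\bs R$ is independent, because in the previous set a token on $Z$ was adjacent to all of it.

Let $C=\{i:S_0\cap Q_i\ne\emptyset\}$. By Proposition~\ref{propo:excess}, $x_i(S_0)\le-2$ for $i\in C$, and $x_i(S_0)\le0$ otherwise. So~\eqref{eq:budget} gives $|C|\le b$.

Suppose that $C\cap e_\tau=\emptyset$ for some $\tau\ge1$. Call item $i$ \emph{confined} in a set $S$ if either
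\begin{itemize}
\item $i\notin C$ and $S\cap Q_i=\emptyset$, or
\item $i\in C$, $S\cap Q_i\ne\emptyset$, and $S\cap H_{it}=\emptyset$ for all $t\ge\tau$.
\end{itemize}
Put $\xi_i=0$ for $i\notin C$, and $\xi_i=2\tau-2\ge0$ for $i\in C$. By Proposition~\ref{propo:excess} and~\eqref{eq:gain}, a confined item satisfies $x_i(S)\le\xi_i$.

All items are confined in $S_0$, and none is confined in $B$. Consider the first step after which some item $i$ is not confined. All other items are confined both before and after this step. There are three cases.
\begin{itemize}
\item The step puts a token on $Q_i$, where $i\notin C$. After the step, $x_i\le1-L$.
\item The step removes the last token from $Q_i$, where $i\in C$. Before the step, $x_i\le1-L$.
\item The step puts a token on $H_{it}$, where $i\in C$ and $t\ge\tau$. After the step, $x_i\le\xi_i+1-\beta_t$.
\end{itemize}
We have $L\ge\beta_\tau$, and $\beta_t\ge\beta_\tau$ for $t\ge\tau$. So in every case, the sequence contains a set $S$ with
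\[
\sum_jx_j(S)\le\sum_j\xi_j+1-\beta_\tau\le b(2\tau-2)+1-(2b\tau+3)=-2b-2.
\]
This contradicts~\eqref{eq:budget}. Hence $C$ is a vertex cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
The construction takes polynomial time, so Lemmas~\ref{lem:yes} and~\ref{lem:no} prove NP-hardness for $c=2$.

For $c>2$, let $M=|V(G)|+1$. Take the complete join of $G$ and $c-2$ independent sets of size $M$, which is again a permutation graph. Add these sets to $A$ and $B$, and increase the lower bound to $k+(c-2)M$. Any set of this size meets each of the new independent sets. So if it is $c$-colorable, then its part in $G$ is $2$-colorable and has at least $k$ vertices. The new instance is therefore equivalent to the old one.

Membership in NP follows from Theorem~\ref{thm:diameter} below, since a shortest TAR-sequence is a certificate. The statements for TJ-Reachability follow from Lemma~\ref{lem:TJ} and the remark after it.
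\end{proof}

\subsection{Chordal Graphs}

We use the following result.

\begin{thm}[Wrochna~\cite{Wro18}]
\label{thm:word}
There is a finite digraph $\Delta$, possibly with loops, for which the following problem is PSPACE-complete. Given two walks in $\Delta$ with the same number of vertices, can the first be transformed into the second by changing one vertex at a time, such that all intermediate sequences are walks?
\end{thm}

\begin{thm}
\label{thm:chordal}
For every fixed $c\ge2$, TAR-Reachability and TJ-Reachability for $c$-colorable sets are PSPACE-complete on chordal graphs. This holds even for chordal graphs of bounded clique number.
\end{thm}

\begin{proof}
Membership in PSPACE follows from Savitch's theorem. By Lemma~\ref{lem:TJ}, it suffices to prove hardness of TJ-Reachability.

Consider walks with $\ell\ge2$ vertices in the digraph $\Delta$ of Theorem~\ref{thm:word}. For $1\le i\le\ell$, let $D_i=\{i\}\times V(\Delta)$. Turn each set $D_i\cup D_{i+1}$ into a clique, which gives an interval graph. We select the following cliques $K$ of this graph, each with a \emph{quota} $q(K)$:
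\begin{itemize}
\item the sets $D_i$, with quota $1$;
\item the sets $D_i\cup D_{i+1}$, with quota $2$;
\item the sets $\{(i,a),(i+1,a')\}$ such that $(a,a')$ is not an arc of $\Delta$, with quota $1$.
\end{itemize}
For every selected $K$, add a set $F_K$ of $c-q(K)$ new vertices, and turn $K\cup F_K$ into a clique. Each new vertex is simplicial, so the resulting graph $G$ is chordal. Every clique of $G$ is contained in some $K\cup F_K$, so the clique number is bounded by a constant.

For a sequence $w=(w_1,\dots,w_\ell)$ of vertices of $\Delta$, let $S_w$ consist of all sets $F_K$ and the vertices $(i,w_i)$. This set is $c$-colorable if and only if $|S_w\cap K|\le q(K)$ for every selected $K$, that is, if and only if $w$ is a walk.

Let $w$ be a walk, and consider a jump from $S_w$. The token moves to a vertex $(i,a)$ with $a\ne w_i$, since all other vertices are occupied. This vertex belongs to $K\cup F_K$ for $K=D_i$, and also for $K=D_i\cup D_j$, where $j$ is one of $i-1$ and $i+1$. Both cliques already carry $c$ tokens, so the token must come from their intersection, which is $D_i$. Hence it comes from $(i,w_i)$.

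So the jumps from $S_w$ lead exactly to the sets $S_{w'}$ for which $w'$ is a walk that differs from $w$ in one position. The two reconfiguration problems are therefore equivalent.
\end{proof}

A chordal graph is bipartite if and only if it is a forest. So the case $c=2$ shows that the reconfiguration of feedback vertex sets is PSPACE-complete on chordal graphs.

Theorem~\ref{thm:chordal} does not extend to \emph{strongly chordal} graphs, a class between interval graphs and chordal graphs. In such a graph, the vertices and the maximal cliques can be ordered such that the following holds~\cite{Far83,HKS85}: if $v<u$ and $K<K'$, with $v\in K\cap K'$ and $u\in K$, then $u\in K'$. The next statement was proved for interval graphs in~\cite{IO19}.

\begin{propo}
\label{propo:strong}
In a strongly chordal graph, any two $c$-colorable sets $A$ and $B$ of equal size are joined by a TJ-sequence of length $|A\bs B|$.
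\end{propo}

\begin{proof}
Let $v$ be the first vertex on which $A$ and $B$ differ. By symmetry, assume $v\in B\bs A$. Call a maximal clique \emph{full} if it contains $v$ and $c$ vertices of $A$.

If no clique is full, let $u$ be any vertex of $A\bs B$. Otherwise, let $K$ be the first full clique. As $|K\cap B|\le c$, it contains a vertex $u\in A\bs B$. Since $v<u$, every full clique contains $u$. In both cases $(A\bs\{u\})\cup\{v\}$ is $c$-colorable, and we can apply induction on $|A\bs B|$.
\end{proof}

By Lemma~\ref{lem:TJ}, two distinct vertices of $\TAR^c_k(G)$ then lie in the same component, unless one of them is an inclusion-wise maximal $c$-colorable set of size $k$. Such a set is an isolated vertex. This decides TAR-Reachability in polynomial time.

\section{A Polynomial Bound on the Diameter of the Solution Graph}
\label{sec:diameter}

For $c=1$ and bipartite graphs, membership in NP was derived by Lokshtanov and Mouawad~\cite{LM19} from the monotonicity of a search game. We extend this to comparability graphs and all $c$. The lattice structure that we use goes back to Greene and Kleitman~\cite{GK76}. The uncrossing step in Lemma~\ref{lem:improve} is the one of Bienstock and Seymour~\cite{BS91}; see also~\cite{BW09}.

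\begin{thm}
\label{thm:diameter}
If $G$ is a comparability graph on $n$ vertices, then every component of $\TAR^c_k(G)$ has diameter $O(c^2n^3)$.
\end{thm}

Let $<$ be a partial order with comparability graph $G$. Replace each vertex $v$ by two elements $v^-<v^+$, and let $v^+<w^-$ whenever $v<w$. Let $\LL$ be the set of order-preserving maps from the resulting poset to $\{0,\dots,c\}$. It is closed under the pointwise minimum $\wedge$ and the pointwise maximum $\vee$. Two maps are \emph{adjacent} if they differ at one element only, and there by one. Define
\[
S(h)=\{v:h(v^-)<h(v^+)\},\qquad\LL_k=\{h\in\LL:|S(h)|\ge k\}.
\]
The values $h(v^+)$ give a proper $c$-coloring of $S(h)$. For adjacent maps, the sets $S(h)$ differ in at most one vertex. So every path in $\LL_k$ gives a TAR-sequence that is at most as long.

Conversely, let $S$ be $c$-colorable. Let $h_S(v^-)$ be the size of a longest chain of $S$ strictly below $v$, and let $h_S(v^+)=h_S(v^-)+[v\in S]$. Then $h_S\in\LL$ and $S(h_S)=S$.

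\begin{propo}
\label{propo:lift}
If $A\tar B$, then $h_A$ and $h_B$ are joined by a path in $\LL_k$.
\end{propo}

\begin{proof}
It suffices to consider a single step, between sets $S\subset S'$. Every $h\in\LL$ with $S\subseteq S(h)$ satisfies $h\ge h_S$. If $h\ne h_S$, choose a minimal element $x$ with $h(x)>h_S(x)$, and decrease $h(x)$ by one. Below $x$ the maps $h$ and $h_S$ agree, so the new map is order-preserving and still satisfies $S\subseteq S(h)$. Starting from $h_{S'}$, this gives a path in $\LL_k$ to $h_S$.
\end{proof}

For $h\in\LL$, let $\|h\|\le2cn$ be the sum of its values, and put
\[
f(h)=(2cn+1)\,|S(h)|+\|h\|.
\]
Then $h\in\LL_k$ if and only if $f(h)\ge(2cn+1)k$. Distinct comparable maps have distinct values of $f$. Moreover,
\begin{equation}
\label{eq:super}
f(g\vee h)+f(g\wedge h)\ge f(g)+f(h).
\end{equation}
To see this, note first that $\|\cdot\|$ satisfies~\eqref{eq:super} with equality. A vertex of $S(g)\cap S(h)$ belongs to both $S(g\vee h)$ and $S(g\wedge h)$. A vertex $v\in S(h)\bs S(g)$ belongs to $S(g\vee h)$ if $g(v^+)<h(v^+)$, and to $S(g\wedge h)$ otherwise. The remaining case is symmetric.

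\begin{lem}
\label{lem:improve}
Suppose that $h$ and $h'\ne h$ are joined by a path in $\LL_k$, and that $f(h')\ge f(h)$. Then $\LL_k$ contains a path of length at most $2cn$ from $h$ to a map with a larger value of $f$.
\end{lem}

\begin{proof}
Let $h=g_0,\dots,g_q=h'$ be the given path. At least one of $g_q\vee h$ and $g_q\wedge h$ differs from $h$. So by~\eqref{eq:super}, at least one of them has value greater than $f(h)$. Let $i$ be the first index for which $g_i\vee h$ or $g_i\wedge h$ has value greater than $f(h)$. Assume that this holds for $g_i\vee h$; the other case is dual. For $j<i$ we have $f(g_j\wedge h)\le f(h)$, so~\eqref{eq:super} gives $f(g_j\vee h)\ge f(g_j)$. Hence all maps $g_j\vee h$ with $j\le i$ belong to $\LL_k$.

Let $\delta(x,y)=\|x\vee y\|-\|x\|$. Call a sequence $h=x_0,\dots,x_s$ in $\LL_k$ \emph{good} if $x_j\ge h$ and $\delta(x_{j-1},x_j)\le1$ for all $j\ge1$, and $f(x_s)>f(h)$. The maps $g_j\vee h$ with $j\le i$ form a good sequence. Choose a good sequence with $s$ minimum, and subject to this with $\sum_jf(x_j)$ maximum.

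Suppose that $x_{j-1}\not\le x_j$ for some $j$. Then $j\ge2$, and~\eqref{eq:super} shows that $f(x_{j-1}\vee x_j)>f(x_j)$ or $f(x_{j-1}\wedge x_j)>f(x_{j-1})$. In the first case, replace $x_j$ by $x_{j-1}\vee x_j$. In the second case, replace $x_{j-1}$ by $x_{j-1}\wedge x_j$. Neither replacement increases $\delta$ for any consecutive pair. So we obtain a good sequence with a larger sum, a contradiction.

Hence $x_0\le\dots\le x_s$, and these maps are distinct by the minimality of $s$. So consecutive maps are adjacent, and $s\le2cn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
By Lemma~\ref{lem:improve}, every component of $\LL_k$ contains a unique map that maximizes $f$. The function $f$ takes $O(cn^2)$ values, so repeated use of the lemma leads from any map to this maximizer in $O(c^2n^3)$ steps.

If $A\tar B$, then $h_A$ and $h_B$ lie in the same component, by Proposition~\ref{propo:lift}. So they are joined by a path of length $O(c^2n^3)$, which gives a TAR-sequence from $A$ to $B$ of at most this length.
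\end{proof}

\section{Discussion}
\label{sec:discussion}

We have shown that cascading sequences determine reachability in cographs for any number of colors. With two colors, one additional independent set with nested neighborhoods already makes the problem NP-hard. Our reduction needs the second color, so it says nothing about independent sets in permutation graphs.

For $c=1$, the algorithm for cographs extends to bounded modular-width~\cite{BHLOO}. Lemma~\ref{lem:spare} relies on the nested optimal sets $O_u(j)$, which need not exist in a module that is not a cograph. Is the problem polynomial on graphs of bounded modular-width for fixed $c\ge2$? One may also ask for which other hereditary properties, in place of $c$-colorability, reachability in cographs can be decided efficiently.

Finally, our algorithm does not find shortest sequences, and the bound of Theorem~\ref{thm:diameter} is probably far from tight. For $c=1$, the components of the solution graph of a cograph have linear diameter~\cite{Bon}. Does this hold for every fixed $c$?

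\end{document}
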